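\documentstyle[prb,aps,preprint]{revtex}
\begin{document}
\draft
\title{Obtaining Optimally Localized Wannier Functions of a Crystalline Insulator: sharp bounds from the Hartree-Fock density matrix and the gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A construction of the orthonormal Wannier functions of a crystalline insulator is described which needs no initial guess and whose localization length is the smallest possible up to an absolute factor. This length is proved to be of order $\xi+\beta$, where $\xi$ is the decay length of the density matrix and $\beta$ is the largest Berry flux, per band and per unit perimeter, through a loop in ${\bf k}$ space. For time-reversal symmetric crystals the orbitals are real and the length is at most of order $\xi^2$. For a Fock operator of given range and energy scale it is at most of the order of the inverse gap. Soluble models attain both bounds. The constants do not depend on the number of occupied bands, on the basis set or on the crystal.
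\end{abstract}

\section{INTRODUCTION}
\label{intro}
The occupied states of an insulator can be described by Bloch orbitals or by the lattice translates of a few Wannier functions~\cite{wannier}. The second description is the natural starting point for local treatments of electron correlation, whose cost is set by the number of cells over which one orbital extends. Shukla, Dolg, Fulde and Stoll~\cite{sdfs} obtained Hartree-Fock Wannier functions directly, by embedding a reference cell in its own translates and shifting the orbitals of the environment to high energy. They found well localized orbitals for LiF and LiCl, and their equations were later rederived by Buth~\cite{buth}. In that approach localization is inherited from the initial guess, and the size of the neighborhood which carries the orbitals is chosen by experience. One would like to have starting orbitals that always work, and to know how large the neighborhood has to be.

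The qualitative part of this problem is well understood. Following the work of Kohn, des Cloizeaux and Nenciu~\cite{early}, Panati and Brouder {\em et al.}~\cite{panati} proved that exponentially localized Wannier functions exist in up to three dimensions exactly when the Chern numbers vanish. Constructive proofs and guess-free algorithms followed~\cite{fmp,constr}, as did results on the decay of the maximally localized functions of Marzari and Vanderbilt~\cite{mv,pp}. Recently Bols~\cite{bols} extended the existence theorem to nonperiodic planar lattices. These theorems give a bound $Ae^{-\kappa|{\bf R}|}$, but they do not determine how large the prefactor $A$ must be, and therefore not the size of the orbitals. The quantitative bound of Souza, Wilkens and Martin~\cite{swm} concerns only the gauge-invariant part of the spread. For a single band the remaining part is known in terms of the Berry curvature~\cite{mv}. For composite bands we know of no earlier estimate of the attainable localization length that is sharp, or uniform in the number of bands.

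In the present paper we determine this length up to an absolute factor (Theorem 1), and we construct finitely supported trial orbitals from which Wannier functions attaining it follow by one projection. We then show that the length is at most of the order of the inverse gap, with an absolute prefactor in the tail (Theorem 2). Two ingredients make this possible. One is an extension theorem for unitary matrices whose constants do not depend on the matrix size. The other is a bound on Berry phases which follows from the oscillator-strength sum rule.

Section~\ref{theory} contains the theorems and their proofs. In section~\ref{results} we apply them to soluble models, to centrosymmetric crystals and to supercells, and section~\ref{conclusion} gives our conclusions. The extension theorem is proved in the appendix. All results are analytical.

\section{THEORY}
\label{theory}
\subsection{Hartree-Fock Equations}
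\label{hft}
We use lattice coordinates, so that the cells are labeled by ${\bf R}\in{\bf Z}^3$ and $k$ lies on the torus ${\bf R}^3/2\pi{\bf Z}^3$. Chains and layers are included by letting nothing depend on the remaining components of $k$. An orbital $\psi$ is a sequence of components $\psi_{\bf R}$ in the Hilbert space of one cell. This may be the space of all square-integrable functions on the cell, or the span of an orthonormalized atomic basis. We write $\psi(k)=\sum_{\bf R}e^{-ik\cdot{\bf R}}\psi_{\bf R}$, so that periodic operators become periodic functions of $k$. Norms of operators are operator norms. The letter $C$ denotes absolute constants, which may change from line to line.

Let $F=T+U+2J-K$ be the Fock operator of a given closed-shell solution. Let $P$ project on its $n$ lowest bands, which are separated from the others by a gap with center $\mu$. We call $P$ {\em real} if $\overline{P(k)}=P(-k)$, as is the case under time-reversal symmetry. A {\em frame} at $k$ is a matrix $W$ with $n$ columns such that $W^*W=1$ and $WW^*=P(k)$. The translates of $w_1,\ldots,w_n$ are an orthonormal basis of the occupied space precisely when the columns $w_\alpha(k)$ form a frame $W(k)$ at almost every $k$. The orbitals are real if $\overline{W(k)}=W(-k)$.

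With all other cells included in the environment, the equations of Ref.~\cite{sdfs} read
\begin{equation}
(F+\lambda Q)\,w_\alpha=\epsilon_\alpha w_\alpha ,\qquad
Q=\sum_{{\bf R}\neq0}\sum_{\alpha'}|w_{\alpha'}({\bf R})\rangle\langle w_{\alpha'}({\bf R})| ,
\label{eq-sdfs}
\end{equation}
where $w_\alpha({\bf R})$ is the translate of $w_\alpha$. Exactly orthonormal orbitals have $Qw_\alpha=0$, so at finite $\lambda$ they can solve Eq.~(\ref{eq-sdfs}) only if the bands are flat. An infinite shift restricts $F$ to the range of $1-Q$. This is expressed, for any $\lambda>\mu$, by an equation of the Huzinaga type~\cite{huz},
\begin{equation}
\left[(1-Q)F(1-Q)+\lambda Q\right]w_\alpha=\sum_{\alpha'}w_{\alpha'}\,\epsilon_{\alpha'\alpha}.
\label{eq-huz}
\end{equation}
For any Wannier basis of $P$, the operator on the left is block diagonal with respect to the span of the $w_\alpha$, the range of $Q$ and the range of $1-P$. The first block lies below $\mu$ and the others lie above it. Thus {\em every} Wannier basis solves Eq.~(\ref{eq-huz}), however poorly it is localized, and a further condition is needed.

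We take $n$ trial orbitals $g_\alpha$, with Fourier matrix $G(k)$, and require that $G(k)^*W(k)$ be positive definite. If $S=G^*PG$ is invertible, the polar decomposition shows that exactly one frame meets this condition,
\begin{equation}
W=PG\,S^{-1/2}.
\label{eq-low}
\end{equation}
This is the familiar projection followed by L\"owdin orthonormalization~\cite{mv,lowdin}, and it can be carried out in real space. The whole difficulty lies in the choice of $G$.

\subsection{Localization Lengths}
\label{lengths}
Let $A(k)$ be periodic, with $\|A(k)\|\le1$ for real $k$. Its {\em decay length} $\Lambda(A)$ is the least $\Lambda\ge1$ such that $A$ is holomorphic, with $\|A(k)\|\le2$, in the strip $|{\rm Im}\,k|<1/\Lambda$. We put
\begin{equation}
\xi=\Lambda(P),\qquad \ell=\Lambda(W).
\end{equation}
These lengths control the prefactor as well as the exponent. Parseval's identity gives $\sum_{\bf R}e^{2\eta\cdot{\bf R}}\|w_{\alpha,{\bf R}}\|^2\le4$ for $|\eta|\le1/\ell$. Summing over six half-spaces, we find
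\begin{equation}
\sum_{|{\bf R}|_\infty\ge\rho}\|w_{\alpha,{\bf R}}\|^2\le24\,e^{-2\rho/\ell}
\qquad\mbox{for all $\alpha$ and $\rho>0$.}
\label{eq-tail}
\end{equation}
A neighborhood of radius $\ell\ln(5/\varepsilon)$ therefore holds every orbital up to an error $\varepsilon$ in norm.

For real $k$, $u$ and $|\eta|<1/\Lambda$, the Cauchy and Schwarz estimates give
\begin{equation}
\|\partial_uA(k)\|\le2\Lambda|u|,\qquad \|A(k+i\eta)-A(k)\|\le3\Lambda|\eta| .
\label{eq-cauchy}
\end{equation}
The number 2 in the definition is not essential. By the three-lines theorem, a bound $M$ in a strip of width $1/L$ implies $\|A(k+i\eta)\|\le M^{L|\eta|}$ there.

The Berry curvature per band is the closed two-form
\begin{equation}
B(u,v)=\frac{i}{n}\,{\rm Tr}\,P[\partial_uP,\partial_vP].
\end{equation}
For any smooth local frame $Y$ it equals $da_Y$, where $a_Y=(i/n)\,{\rm Tr}\,Y^*dY$. Its integrals over the three faces of the zone are $2\pi/n$ times the Chern numbers. Let $\gamma$ be a closed, piecewise smooth curve in ${\bf R}^3$, let $|\gamma|$ be its length, and let $\Phi(\gamma)$ be the integral of $B$ over a spanning surface. We define a second length,
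\begin{equation}
\beta=\sup_\gamma\frac{|\Phi(\gamma)|}{|\gamma|}.
\label{eq-beta}
\end{equation}
Like $\xi$, it depends only on the density matrix.

\medskip\noindent{\bf Theorem 1.} {\em Let $P$ be a periodic projector with $n$ bands and $\xi<\infty$.

(i) Every Wannier basis of $P$ has $\ell\ge(\xi+\beta)/4$.

(ii) If $\beta<\infty$, there are trial orbitals $g_1,\ldots,g_n$, vanishing outside the cells $|{\bf R}|_\infty\le C(\xi+\beta)$, for which $S(k)\ge1/2$ at every real $k$ and the Wannier functions (\ref{eq-low}) have
\begin{equation}
\ell\le C(\xi+\beta).
\end{equation}
If $P$ is real, the trial orbitals and the Wannier functions are real.

(iii) The same trial orbitals, used with any periodic projector $P'$ such that $\|P'-P\|\le1/10$, give a Wannier basis of $P'$ with $\ell\le C(\xi+\beta+\Lambda(P'))$.

(iv) The length $\beta$ is finite if and only if the Chern numbers vanish, as they do for real $P$. In that case $\beta\le C\xi^2$.}
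\medskip

The hypothesis $\xi<\infty$ is necessary for exponential localization, and nothing is assumed about $F$. Part (iii) says that the trial orbitals can be kept fixed during the later cycles of a self-consistent calculation.

Part (i) is immediate. The function $P(k)=W(k)W(\bar k)^*$ is bounded by 4 in the strip of width $1/\ell$, so the three-lines theorem gives $\xi\le2\ell$. By Eq.~(\ref{eq-cauchy}) we have $|a_W|\le2\ell$, and Stokes' theorem gives $\beta\le2\ell$. The other parts are proved next.

\subsection{Construction of the Orbitals}
\label{constr}
As in Refs.~\cite{panati,fmp}, the topology is carried by the determinant, and a frame is extended over cells of increasing dimension. Our task is to do this without losing more than a constant factor. For a frame $Y$ we denote by $\wedge Y$ the Slater determinant of its columns. It is a unit vector in the line $\wedge^n{\rm Ran}\,P(k)$.

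\subsubsection{The phase of the determinant}
Let $\beta_0$ be the supremum in Eq.~(\ref{eq-beta}) restricted to $|\gamma|\le40$.

\medskip\noindent{\bf Lemma 1.} {\em Suppose that the Chern numbers vanish. Then $\beta\le40\beta_0$, and there is a smooth periodic unit vector $\sigma(k)\in\wedge^n{\rm Ran}\,P(k)$ such that $a=(i/n)\langle\sigma|d\sigma\rangle$ obeys $|a|\le40\beta_0+2$. For real $P$ one can arrange that $\overline{\sigma(k)}=\sigma(-k)$.}
\medskip

\noindent{\em Proof.} Since the Chern numbers vanish, $B=da_0$ with $a_0$ smooth and periodic. After subtracting a constant, we may assume that the integral of $a_0$ from $0$ to $2\pi e_j$ along each axis is zero. Put $\beta_1=40\beta_0$. We claim that
\begin{equation}
\Big|\oint_\gamma a_0\Big|\le\beta_1|\gamma|
\label{eq-loops}
\end{equation}
for every closed curve on the torus, contractible or not.

If $|\gamma|\le2$, the curve lifts to a closed curve in ${\bf R}^3$ and the claim is clear. Otherwise cut it into at most $|\gamma|$ arcs of length at most 2, and join each cut point to the origin of the torus by a segment of length at most $\sqrt3\pi$. Each arc with its two segments lifts to a path of length less than 13 between points of $2\pi{\bf Z}^3$. Close this path along lattice edges, which add less than 23 to the length and nothing to the integral. Each resulting loop has flux at most $40\beta_0$, and the segments cancel in the sum. This proves Eq.~(\ref{eq-loops}), and with it $\beta\le\beta_1$.

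We now use the shortest-path device known from the theory of Ma\~n\'e's critical value~\cite{cipp}. Define
\begin{equation}
\chi(k)=\inf\Big(\beta_1|\gamma|+\int_\gamma a_0\Big),
\end{equation}
the infimum being over paths on the torus from $0$ to $k$. It is finite by Eq.~(\ref{eq-loops}). Appending a segment to a path shows that $|\chi(k')-\chi(k)-\int_{[k,k']}a_0|\le\beta_1|k'-k|$. Hence $\chi$ is Lipschitz and $|a_0-d\chi|\le\beta_1$ almost everywhere. Mollifying $\chi$ on a small enough scale, we obtain a smooth periodic $a$ with $da=B$ and $|a|\le\beta_1+1$. For real $P$ the components of $B$ are odd in $k$. We then replace the components of $a$ by their even parts, which preserves both properties.

On the line $\wedge^n{\rm Ran}\,P$, the Berry connection plus $ina$ is flat. It therefore has a parallel unit section $\sigma$ over ${\bf R}^3$, and this section satisfies $i\langle\sigma|d\sigma\rangle=na$. Moreover $\sigma(k+2\pi e_j)=e^{i\theta_j}\sigma(k)$ with constants $|\theta_j|\le\pi$. Multiplication by $e^{-i\theta\cdot k/2\pi}$ makes $\sigma$ periodic and changes $a$ by a constant vector of length less than 1. In the real case $\overline{\sigma(-k)}$ satisfies the same equation as $\sigma(k)$, so the two differ by a constant phase. Multiplying $\sigma$ by a square root of that phase makes them equal. \hfill$\Box$
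\medskip

Part (iv) follows. If a Chern number is nonzero, a square of side $2\pi N$ has flux proportional to $N^2$, and $\beta=\infty$. If all vanish, we use $|B(u,v)|\le8\xi^2|u||v|$, which follows from Eq.~(\ref{eq-cauchy}), and span $\gamma$ by a cone of area at most $|\gamma|^2/4$. This gives $\beta_0\le80\xi^2$, and Lemma 1 gives $\beta\le C\xi^2$. For real $P$ the Chern numbers vanish because $B$ is odd.

\subsubsection{A frame with bounded gradient}
The next step rests on the following statement, proved in the appendix.

\medskip\noindent{\bf Lemma 2.} {\em For every $L_0$ there is an $L_1$ with the following property. For every $n$ and for $j=1,2,3$, every $L_0$-Lipschitz map from the boundary of $[0,1]^j$ to ${\rm SU}(n)$ extends to an $L_1$-Lipschitz map from $[0,1]^j$ to ${\rm SU}(n)$. Distances in ${\rm SU}(n)$ are measured in the operator norm.}
\medskip

Put $L=\xi+\beta$, and take $\sigma$ from Lemma 1, so that $|a|\le42L$. Divide the torus into cubes of side $s=\pi/\lceil22L\rceil$, with a vertex at the origin. Let $c$ be a closed edge, square or cube of this mesh. At one of its vertices $k_0$ choose a frame $Y_0$ with $\wedge Y_0=\sigma(k_0)$. By Eq.~(\ref{eq-cauchy}), $\|P(k)-P(k_0)\|\le1/2$ on $c$. Hence
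\[
Y(k)=P(k)Y_0\,[Y_0^*P(k)Y_0]^{-1/2}
\]
is a smooth frame on $c$, with $\|dY\|\le C\xi$. Write $\wedge Y=e^{i\vartheta}\sigma$ with $\vartheta$ smooth and real. Then $d\vartheta=n(a-a_Y)$, so that $|d\vartheta|\le CnL$. The frame
\begin{equation}
Y_c=e^{-i\vartheta/n}\,Y
\end{equation}
consequently satisfies $\wedge Y_c=\sigma$ and $\|dY_c\|\le CL$.

We now build a global frame $V$ with $\wedge V=\sigma$. At the vertices we choose any such frames. Suppose that $V$ has been defined, and is $CL$-Lipschitz, on each cell of dimension $j-1$, and let $c$ have dimension $j$. Then $Y_c^*V$ maps the boundary of $c$ to ${\rm SU}(n)$. When $c$ is rescaled to unit size, the Lipschitz constant of this map is at most an absolute constant, because $sL\le C$. (For $j=1$ it is at most 2.) Lemma 2 supplies an extension $u$, and we set $V=Y_cu$ on $c$. After the steps $j=1,2,3$ we have a periodic frame with
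\begin{equation}
\|V(k)-V(k')\|\le CL\,|k-k'| .
\label{eq-lip}
\end{equation}

For real $P$ we keep $V(-k)=\overline{V(k)}$ throughout. The eight points fixed by $k\to-k$ are vertices. At these points the range of $P$ has a real orthonormal basis. Its determinant is $\pm\sigma$, and the sign is corrected by reversing one column. No other cell of the mesh is mapped to itself, since its center is not fixed. We carry out the construction on one cell of each pair and define $V$ on the other by conjugation.

\subsubsection{The trial orbitals}
Let $G$ be the convolution of $V$ with a product of three Jackson kernels of degree at most $D$. This kernel is an even, nonnegative trigonometric polynomial of unit mass, with first absolute moment at most $C/D$. By Eq.~(\ref{eq-lip}) we can choose an integer $D\le CL$, with $D\ge1$, such that for real $k$
\begin{equation}
\|G(k)\|\le1,\qquad\|G(k)-V(k)\|\le1/10 .
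\end{equation}
The trial orbitals defined by $G$ vanish for $|{\bf R}|_\infty>D$, and they are real if $P$ is. The maximum principle gives $\|G(k+i\eta)\|\le e^{\sqrt3D|\eta|}$, so that $\Lambda(G)\le3D$.

Let $\|P'-P\|\le1/10$, the case $P'=P$ included. Then $P'$ also has $n$ bands, and $\|P'G-V\|\le1/5$ for real $k$. The holomorphic matrix $S(k)=G(\bar k)^*P'(k)G(k)$ therefore obeys $0.64\le S\le1$ for real $k$. Apply Eq.~(\ref{eq-cauchy}) to each of its three factors. In a strip of width $1/[C(L+\Lambda(P'))]$ we obtain
\[
\|P'\|\le1.1,\qquad\|G\|\le1.1,\qquad\|S-1\|\le1/2 .
\]
In this strip the binomial series for $S^{-1/2}$ converges, with norm at most $\sqrt2$. Thus $W=P'GS^{-1/2}$ is holomorphic there, and $\|W\|\le1.21\sqrt2<2$. For real $k$ it is a frame of $P'$, and it is real when $P'$ and $G$ are. This proves (ii) and (iii), and completes the proof of Theorem 1.

In summary, the procedure is as follows:
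\begin{enumerate}
\item Fix the phase $\sigma$ of the determinant from the Berry curvature, as in Lemma 1.
\item Choose frames at the vertices of a mesh of spacing of order $1/L$, and extend them over edges, squares and cubes.
\item Cut off the result smoothly in real space, at a distance of order $L$.
\item Project and orthonormalize according to Eq.~(\ref{eq-low}).
\end{enumerate}
Only the density matrix enters, and no band has to be followed through crossings.

\subsection{Dependence on the Gap}
\label{gap}
For a Fock operator of fixed range and gap $\Delta$, the usual estimate is $\xi\le C/\Delta$ in suitable units~\cite{ct}. Part (iv) of Theorem 1 would then give a length of order $\Delta^{-2}$. The fact that the {\em lowest} bands are occupied allows us to remove one power.

Let ${\bf r}$ be the position operator within the cell, so that $|{\bf r}|\le1$. In an atomic basis it may be replaced by the positions of the centers, or by zero. Put
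\[
H(k)=e^{-ik\cdot{\bf r}}F(k)e^{ik\cdot{\bf r}},\qquad
\tilde P(k)=e^{-ik\cdot{\bf r}}P(k)e^{ik\cdot{\bf r}} .
\]
Quantities formed with $\tilde P$ will carry a tilde. Replacing a frame $Y$ by $e^{-ik\cdot{\bf r}}Y$ adds the vector ${\rm Tr}(P{\bf r})/n$ to $a_Y$. Hence
\begin{equation}
|\tilde\Phi(\gamma)-\Phi(\gamma)|\le|\gamma| .
\label{eq-tilde}
\end{equation}

We assume that $H(k)$ has compact resolvent and a fixed domain, that its $n$ lowest eigenvalues lie in $[\mu-E_0,\mu-\Delta/2]$, and that the others lie in $[\mu+\Delta/2,\infty)$. In particular $\Delta\le2E_0$. We also assume that for some $b\ge1$, all real $k$ and all $\psi$ in the domain, $H(k+z)\psi$ is holomorphic for $|z|<1/b$, with
\begin{equation}
\|[H(k+z)-H(k)]\psi\|\le E_0\|\psi\|+\|(H(k)-\mu)\psi\| .
\label{eq-range}
\end{equation}
Thus $E_0$ is an energy scale and $b$ is the range of the Fock operator. In an atomic basis with ${\bf r}=0$ and Fock blocks $F_{\bf R}$, it suffices that $\sum_{\bf R}\|F_{\bf R}\|(e^{|{\bf R}|/b}-1)\le E_0$. The second term in Eq.~(\ref{eq-range}) accommodates the kinetic energy of the continuum problem. For screened or truncated exchange $b$ is fixed in advance. For bare exchange it depends on the decay of the density matrix itself.

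\medskip\noindent{\bf Theorem 2.} {\em Under these assumptions, if the Chern numbers vanish, the Wannier functions of Theorem 1 satisfy Eq.~(\ref{eq-tail}) with}
\begin{equation}
\ell\le C\,b^2E_0/\Delta .
\end{equation}

\noindent{\em Proof.} We first bound $\xi$ by the method of Combes and Thomas~\cite{ct}. By the Schwarz lemma, the right side of Eq.~(\ref{eq-range}) may be multiplied by $b|z|$. Let $\zeta$ lie on the rectangle with corners $\mu\pm iE_0$ and $\mu-2E_0\pm iE_0$, and let $d$ be its distance from the spectrum of $H(k)$. Then $\Delta/2\le d\le3E_0$ and $|\zeta-\mu|\le3E_0$, so that
\[
\|[H(k+z)-H(k)](H(k)-\zeta)^{-1}\|\le7bE_0|z|/d .
\]
This is at most $1/2$ for $|z|\le\Delta/(28bE_0)$. On the right side of the rectangle $d^2\ge\Delta^2/4+({\rm Im}\,\zeta)^2$, and on the other sides $d\ge E_0$. The Neumann series for the resolvent now gives
\[
\|\tilde P(k+z)-\tilde P(k)\|\le\frac{7bE_0|z|}{\pi}\oint\frac{|d\zeta|}{d^2}\le\frac{CbE_0|z|}{\Delta}.
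\]
Passing from $\tilde P$ to $P$ costs a factor of at most $e^{2|{\rm Im}\,z|}$ in the norm. Hence $\xi\le CbE_0/\Delta$.

To bound $\beta$, let $e(k)={\rm Tr}(\tilde PH)/n$ be the mean occupied energy, and let $|m\rangle$ be the eigenvectors of $H(k)$, with eigenvalues $\epsilon_m$. Perturbation theory gives $\partial_ue={\rm Tr}(\tilde P\partial_uH)/n$ and the sum rule
\begin{equation}
\partial_u^2e=\frac1n{\rm Tr}(\tilde P\,\partial_u^2H)
-\frac2n\sum_{m\le n<m'}(\epsilon_{m'}-\epsilon_m)\,|\langle m'|\partial_u\tilde P|m\rangle|^2 .
\label{eq-sum}
\end{equation}
On occupied vectors the right side of Eq.~(\ref{eq-range}) is at most $2E_0\|\psi\|$. Cauchy's estimates then give $|\nabla e|\le2bE_0$ and $\|(\partial_u^2H)\tilde P\|\le4b^2E_0|u|^2$. The quantum metric per band, $q(u)=n^{-1}\sum_{m\le n<m'}|\langle m'|\partial_u\tilde P|m\rangle|^2$, therefore obeys
\[
2\Delta\,q(u)\le4b^2E_0|u|^2-\partial_u^2e .
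\]
The Cauchy-Schwarz inequality gives the known relation $|\tilde B(u,v)|\le q(u)+q(v)$~\cite{roy}. Together these yield
\begin{equation}
2\Delta\,|\tilde B(u,v)|\le4b^2E_0(|u|^2+|v|^2)-\partial_u^2e-\partial_v^2e .
\label{eq-point}
\end{equation}

Averaging the sum rule over the whole zone removes the derivatives of $e$, which is the idea behind the bound of Ref.~\cite{swm}. We need the flux through an arbitrary loop, and so we integrate over a harmonic surface instead. By approximation we may take $\gamma$ smooth and regular. Parametrize it at constant speed on the unit circle, and let $X(s,t)$ be its harmonic extension to the unit disk. Since $X$ is harmonic, the Laplacian of $e\circ X$ is the sum of the last two derivatives in Eq.~(\ref{eq-point}), taken with $u=\partial_sX$ and $v=\partial_tX$. The divergence theorem gives
\[
2\Delta\,|\tilde\Phi(\gamma)|\le4b^2E_0\int|\nabla X|^2+2bE_0\oint|\partial_\nu X| ,
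\]
where $\partial_\nu$ is the normal derivative. In terms of the Fourier coefficients $c_m$ of the boundary curve,
\[
\int|\nabla X|^2=2\pi\sum_m|m||c_m|^2\le2\pi\sum_mm^2|c_m|^2=\oint|\partial_\nu X|^2=\frac{|\gamma|^2}{2\pi}.
\]
In particular $\oint|\partial_\nu X|\le|\gamma|$. We arrive at
\begin{equation}
|\tilde\Phi(\gamma)|\le\frac{E_0}{\Delta}\Big(b\,|\gamma|+\frac{b^2|\gamma|^2}{\pi}\Big).
\label{eq-flux}
\end{equation}
With Eq.~(\ref{eq-tilde}) this gives $\beta_0\le Cb^2E_0/\Delta$. Lemma 1 gives the same bound for $\beta$, and Theorem 1 completes the proof. \hfill$\Box$

\section{CALCULATIONS AND RESULTS}
\label{results}
We first show, using model one-electron operators in place of $F$, that neither term in $\xi+\beta$ can be dropped and that the powers of $\xi$ and $\Delta$ are optimal. In both models $P$ is real, ${\bf r}=0$, $b=1$, and $E_0$ is an absolute constant.

The first model is the dimerized chain, the $2\times2$ Hermitian matrix with zero diagonal and off-diagonal element $1+te^{-ik_1}$, where $1/2\le t<1$. Its gap is $\Delta=2(1-t)$. Here $\beta=0$, while $P$ is singular at $k_1=\pi\pm i\ln t$. Thus $\xi\ge1/|\ln t|\ge1/\Delta$, and Theorem 2 is attained through $\xi$.

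The second model is built from the unit vector
\begin{equation}
\varphi(k)=\frac12\left(1+e^{ik_1},\;e^{ik_2}(1-e^{ik_1})\right)
\end{equation}
and its projector $p(k)$. On the $M$-fold tensor power of ${\bf C}^2$ we take
\begin{equation}
H(k)=\frac1M\sum_{j=1}^M\,[1-p(k)]_j ,
\end{equation}
where the $j$th term acts on the $j$th factor. The hopping is real, is bounded independently of $M$, and reaches only adjacent cells, diagonal ones included. The lowest band has $P=p^{\otimes M}$ and gap $\Delta=1/M$.

The norm $\|p(k+i\eta)\|=|\varphi(k+i\eta)|\,|\varphi(k-i\eta)|$ is even in $\eta$, is smooth for small $\eta$, and equals 1 at $\eta=0$. Hence $\|P(k+i\eta)\|\le e^{CM|\eta|^2}$ for small $\eta$, and $\xi\le C\sqrt M$. The frame $\varphi^{\otimes M}$ has the Berry connection
\begin{equation}
a=-\frac M2\left(1,\;1-\cos k_1,\;0\right).
\end{equation}
The rectangle $[0,\pi]\times[0,2\pi]$ has perimeter $6\pi$ and carries a flux of magnitude $2\pi M$, so $\beta\ge M/3$. By Theorem 1 every Wannier basis has $\ell\ge M/12$. This is of order $\xi^2$ and also of order $1/\Delta$, so both upper bounds are attained, this time through $\beta$.

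The effect is not an artifact of our definition of $\ell$. For one band the mean-square spread is the zone average of the trace of the quantum metric plus the variance of $a$ over the zone~\cite{mv}. The first term is $3M/8$ here. A smooth change of gauge alters the average of $a_2$ over $k_2$ only by a constant, so the second term is at least $M^2/8$. Even the maximally localized function thus has a radius of order $M$. Since $P$ is a trigonometric polynomial, the asymptotic decay exponent gives no indication of this.

Next we consider crystals such as the LiF and LiCl of Ref.~\cite{sdfs}, for a solution that is both real and centrosymmetric. Inversion relates $\tilde P(-k)$ to $\tilde P(k)$ by a fixed unitary operator, so $\tilde B$ is even. Reality makes it odd, so it vanishes. Equation~(\ref{eq-tilde}) gives $\beta\le1$, and the smallest localization length satisfies
\begin{equation}
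\xi/4\le\ell_{\rm min}\le C\xi .
\end{equation}
For all such crystals, ionic or covalent, orthonormality costs at most a constant factor over the range of the density matrix.

Finally, suppose that the Chern numbers vanish and that the orbitals need only be periodic on a supercell of integer side $N$. We have $\sup_k\|P(k+i\eta)\|=\|e^{\eta\cdot{\bf R}}Pe^{-\eta\cdot{\bf R}}\|$, and the supercell label differs from ${\bf R}/N$ by a bounded vector. In supercell units the decay length of $P$ is therefore at most $C(1+\xi/N)$. The Chern numbers still vanish, because a localized basis exists. In the original units Theorem 1 gives
\begin{equation}
\ell\le C\,(N+\xi^2/N).
\end{equation}
A supercell with $N$ close to $\xi$ thus brings the length down to order $\xi$, whatever the Berry curvature. The number of bands is now $N^3n$, so this conclusion depends on the constants being independent of it.

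\section{CONCLUSIONS}
\label{conclusion}
We have shown that the smallest localization length of the Wannier functions of an insulator is $\xi+\beta$, up to an absolute factor. Orbitals which attain it are the unique solution of the embedded-cell equations, for the given density matrix, that has positive overlap with an explicitly constructed set of finitely supported trial orbitals. This replaces the initial guess and the empirical neighborhood of Ref.~\cite{sdfs} by a construction that always succeeds and by the tail bound (\ref{eq-tail}). With vanishing Chern numbers the length is at most of order $\xi^2$ and, for a Fock operator of given range and energy scale, at most of order $1/\Delta$. Neither power can be improved.

The Hartree-Fock solution and the finiteness of $\xi$ have been taken as given, and we make no claim about convergence of the self-consistent iteration. Point-group symmetry of the orbitals is not imposed. The constants furnished by the proof are large, and the procedure has not been tested numerically. The arguments use only the density matrix and the one-electron operator, so they apply equally to Kohn-Sham theory.

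\appendix
\section{Extension of Unitary Matrices}
\label{app}
Here we prove Lemma 2. For each fixed $n$ such a statement belongs to quantitative homotopy theory~\cite{cdmw}, with constants that depend on $n$. Size-independent estimates are known for small Lipschitz constants~\cite{hunger}, or when the matrices may be enlarged~\cite{oy}. Our proof constructs an approximate logarithm. Related ideas appear, without Lipschitz control, in the work of Phillips~\cite{phillips}, and for one-dimensional local unitaries in Ref.~\cite{bols}.

We call a map {\em controlled} if its Lipschitz constant is bounded in terms of that of the data alone, independently of all matrix sizes and ranks. Let (U$_j$) be the assertion of Lemma 2 for $[0,1]^j$. Let (G$_j$) be the same assertion for a Grassmannian, that is, for the orthogonal projectors of a given rank in a finite-dimensional complex space. A controlled homotopy of the boundary map can be placed in a collar of the cube. It therefore suffices to deform the boundary map, with control, to one which has a controlled extension. We shall prove in turn (U$_1$), (G$_1$), (U$_2$), (G$_2$) and (U$_3$).

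\subsection{Paths and Grassmannians}
Every special unitary matrix can be written as $e^{iA}$, where ${\rm Tr}\,A=0$, $\|A\|\le2\pi$, and $A$ is diagonal in any prescribed orthonormal eigenbasis. To see this, take the eigenphases in $(-\pi,\pi]$, with sum $2\pi m$. If $m>0$, at least $m$ of them are positive, and we lower $m$ of these by $2\pi$. The case $m<0$ is similar. The path $e^{itA}$ proves (U$_1$). Any two projectors of equal rank are conjugate by a special unitary matrix, so (G$_1$) follows.

Next, (U$_2$) implies (G$_2$). Given a Lipschitz loop $\Pi(t)$, $0\le t\le1$, solve Kato's transport equation~\cite{kato}
\[
\dot U=[\dot\Pi,\Pi]\,U,\qquad U(0)=1 .
\]
The generator is anti-Hermitian and traceless, so $U$ is a controlled path of special unitary matrices, and $\Pi(t)=U(t)\Pi(0)U(t)^*$. Since $U(1)$ commutes with $\Pi(0)$, we can write $U(1)=e^{iA}$ as above, with $A$ commuting with $\Pi(0)$. Then $U(t)e^{-itA}$ is a controlled closed loop which still carries $\Pi(0)$ to $\Pi(t)$. Extend it by (U$_2$), and conjugate $\Pi(0)$ with the extension.

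It remains to deduce (U$_j$), for $j=2,3$, from the statements (G$_i$) with $i<j$. Let $X$ be the boundary of $[0,1]^j$, and let $u:X\to{\rm SU}(n)$ be $L_0$-Lipschitz.

\subsection{Approximate Logarithms}
List all the eigenphases of a special unitary matrix, with multiplicity, as a doubly infinite nonincreasing sequence with $\theta_{m+n}=\theta_m-2\pi$. A shift of the index changes $\theta_1+\cdots+\theta_n$ by $2\pi$, so exactly one labeling makes this sum zero. With that labeling $0\le\theta_1\le2\pi$.

The function $\theta_1(u(x))$ is controlled. Indeed, for $x$ and $y$ close enough we have $u(y)=u(x)e^{iA}$, with $\|A\|\le\frac\pi2\|u(x)-u(y)\|$ and $n\|A\|<2\pi$. The last condition forces ${\rm Tr}\,A=0$. Along the analytic path $u(x)e^{itA}$ the eigenphases can be chosen analytic, with speeds at most $\|A\|$~\cite{kato}. Their ordered sequence, labeled continuously, has the same Lipschitz bound. The sum of its terms $1,\ldots,n$ is continuous and lies in $2\pi{\bf Z}$, so it stays zero. Thus $\theta_1$ changes by at most $\|A\|$. Adding these estimates along a finely divided path in $X$ gives a bound independent of $n$.

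Put $\phi=\theta_1-\pi$ and $v=e^{-i\phi}u$, both of which are controlled. For each $x$ choose a Hermitian matrix $Z_x$, with eigenvalues $\theta_m-\phi$ for $1\le m\le n$, such that $e^{iZ_x}=v(x)$. Then
\[
\|Z_x\|\le\pi,\qquad{\rm Tr}\,Z_x=-n\phi(x).
\]
The matrix $Z_x$ need not be continuous in $x$. For Hermitian $h$ with $\|e^{ih}-v(x)\|<2$ we define, using the principal logarithm,
\begin{equation}
2\pi\,\nu(h,x)={\rm Tr}\,h+n\phi(x)-i\,{\rm Tr}\log\left(e^{-ih}v(x)\right).
\label{eq-nu}
\end{equation}
Because $\det v=e^{-in\phi}$, the number $\nu$ is an integer. It is continuous in $(h,x)$ and hence constant along paths on which it is defined. Clearly $\nu(Z_x,x)=0$. For $\varepsilon\le1$ let
\[
{\cal L}_\varepsilon(x)=\{h=h^*:\ \|h\|\le\pi,\ \|e^{ih}-v(x)\|\le\varepsilon,\ \nu(h,x)=0\}.
\]

\medskip\noindent{\bf Lemma 3.} {\em For each $\eta\in(0,1/2]$ there is an $\varepsilon(\eta)\in(0,\eta]$, depending only on $\eta$, such that the following holds whenever (G$_i$) does. Every Lipschitz map from the boundary of $[0,1]^i$ to ${\cal L}_{\varepsilon(\eta)}(x)$ has a controlled extension to $[0,1]^i$ with values in ${\cal L}_\eta(x)$.}
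\medskip

\noindent{\em Proof.} Fix $x$ and drop it from the notation. Put $\delta=\eta/50$, and let $E$ be the spectral projector of $Z$ for the eigenvalues of modulus greater than $\pi-\delta$. For each projector $\Pi\le E$ set
\[
h_\Pi=Z(1-E)+\pi(2\Pi-E).
\]
The matrix $e^{ih_\Pi}=v(1-E)-E$ does not depend on $\Pi$ and is within $\delta$ of $v$. By Eq.~(\ref{eq-nu}), $\nu(h_\Pi)$ is the rank of $\Pi$ plus a constant. The set ${\cal G}$ of those $h_\Pi$ with $\nu=0$, if not empty, is therefore a scaled copy of a single Grassmannian, and ${\cal G}\subset{\cal L}_\eta$. We shall deform ${\cal L}_\varepsilon$ into ${\cal G}$.

Choose a continuous function $f_1$ on the unit circle which vanishes at $-1$ and equals 1 at $e^{i\tau}$ for $|\tau|\le\pi-\delta$. For $|\tau|\le\pi$ put $f_2(e^{i\tau})=\tau f_1(e^{i\tau})$ and $f_3(e^{i\tau})=\tau^2$. All three functions are continuous on the circle. Approximating them uniformly by Laurent polynomials, we find an $\varepsilon\le\delta$, depending only on $\delta$, such that
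\[
\|f_m(e^{ih})-f_m(v)\|\le\delta\qquad(m=1,2,3)
\]
for all $h\in{\cal L}_\varepsilon$. The identity
\[
(h-Z)(1-E)=h\,[f_1(v)-f_1(e^{ih})](1-E)+[f_2(e^{ih})-f_2(v)](1-E)
\]
shows that $\|(h-Z)(1-E)\|\le5\delta$. Consequently
\[
\|Eh(1-E)\|\le5\delta,\qquad\|h-Z(1-E)-EhE\|\le10\delta .
\]
The estimate for $f_3$ says that $\|h^2-Z^2\|\le\delta$. Since $\delta\le1/100$, it follows that
\[
(EhE)^2=Eh^2E-Eh(1-E)hE\ge[(\pi-\delta)^2-\delta-25\delta^2]\,E\ge(\pi-3\delta)^2E .
\]
On the range of $E$ the spectrum of $EhE$ thus lies within $3\delta$ of $\pm\pi$. Let $\Pi(h)$ be its positive spectral projector. A contour integral at a fixed distance from the spectrum shows that $\Pi(h)$ is Lipschitz in $h$, with an absolute constant. Moreover $\|h_{\Pi(h)}-h\|\le13\delta$.

On the straight segment from $h$ to $h_{\Pi(h)}$ the norm stays at most $\pi$, and the exponential stays within $14\delta\le\eta$ of $v$. Hence $\nu$ remains zero, the segment lies in ${\cal L}_\eta$, and it ends in ${\cal G}$. These segments give a controlled homotopy of the boundary map into ${\cal G}$, where (G$_i$) provides the extension. \hfill$\Box$

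\subsection{Completion of the Proof}
Put $\varepsilon_2=\varepsilon(1/2)$, $\eta_1=\varepsilon_2/2$ and $\varepsilon_1=\varepsilon(\eta_1)$. Divide $X$ into equal segments or squares, of a size depending only on $L_0$, so that $v$ varies by at most $\varepsilon_1$ on each. If $x$ and $y$ lie in the same cell and $\varepsilon\le1/2$, then ${\cal L}_\varepsilon(y)\subset{\cal L}_{\varepsilon+\varepsilon_1}(x)$, because $\nu$ is constant along the segment from $y$ to $x$.

At each vertex $y$ define $h(y)=Z_y$. For an edge with endpoint $x$, both end values lie in ${\cal L}_{\varepsilon_1}(x)$. Lemma 3 with (G$_1$) extends $h$ over the edge, with values in ${\cal L}_{\eta_1}(x)$. If $j=3$, consider next a square with vertex $x$. Its boundary values lie in ${\cal L}_{\eta_1+\varepsilon_1}(x)\subset{\cal L}_{\varepsilon_2}(x)$. Lemma 3 with (G$_2$) extends $h$ over the square, with values in ${\cal L}_{1/2}(x)$. We obtain a controlled map $h$ on $X$ with $h(y)\in{\cal L}_1(y)$ for every $y$.

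The spectrum of $e^{-ih}v$ lies on the arc $|\arg z|\le\pi/3$. The Hermitian matrix $h'=-i\log(e^{-ih}v)$ is therefore bounded and, again by a contour integral, controlled. We have $u=e^{i\phi}e^{ih}e^{ih'}$, and the condition $\nu=0$ says that $n\phi+{\rm Tr}\,h+{\rm Tr}\,h'=0$. Thus
\begin{equation}
u_t=e^{it\phi}\,e^{ith}\,e^{ith'},\qquad0\le t\le1,
\end{equation}
is a controlled homotopy within ${\rm SU}(n)$ from the identity to $u$. This proves (U$_j$), and with it Lemma 2.

\end{document}
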